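\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Two-point dynamics by level crossings]{Two-point dynamics of random circle endomorphisms: a short proof by level crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the trichotomy of Goverse, Homburg and Lamb for the two-point motion of random circle endomorphisms. The logarithmic growth of stationary measures near the diagonal at zero Lyapunov exponent, and their power law at positive exponent, both follow from one level-crossing identity. No spectral theory, estimates of escape times or inducing are needed.
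\end{abstract}

\maketitle

\section{Introduction}

Two orbits of a random dynamical system that are driven by the same noise tend to merge if the Lyapunov exponent is negative, and to separate if it is positive. The pair of orbits is a Markov chain, called the two-point motion, and the passage from synchronisation to chaos shows in the behaviour of this chain near the diagonal.

For stochastic flows of diffeomorphisms the passage was described by Baxendale and Stroock \cite{BS,Bax}. For random maps it was studied numerically in \cite{YOC,Pik}, and rigorously for a class of piecewise affine maps by Homburg and Kalle \cite{HK}. Goverse, Homburg and Lamb \cite{GHL} then treated nonlinear circle endomorphisms with additive noise. They showed that a vanishing exponent comes with intermittency and an infinite stationary measure, and they found the size of stationary measures near the diagonal.

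This paper reproves both main theorems of \cite{GHL} in a few pages. The proof in \cite{GHL}, the only one we know of, first estimates how long orbits stay near the diagonal, and then assembles stationary measures from these excursions. We work with the stationarity equation itself, and deduce the statements on time averages from it.

\subsection{Main results}
Let $\T=\R/\mathbb{Z}$ with arc-length distance $d$, let $T:\T\to\T$ be an increasing map of degree two, and put $T_a(x)=T(x+a)$. Fix $\vartheta>0$. Let $\omega_0,\omega_1,\dots$ be independent and uniformly distributed on $[-\vartheta,\vartheta]$, with joint law $\Prob$, and write
\[
T^n_\omega=T_{\omega_{n-1}}\circ\dots\circ T_{\omega_0},\qquad
Z_n=(x_n,y_n)=\bigl(T^n_\omega(x),T^n_\omega(y)\bigr).
\]
We regard $d$ as a function on $\T^2$ and set
\[
\Delta=\{d=0\},\qquad \Delta_\varepsilon=\{d<\varepsilon\},\qquad X=\T^2\setminus\Delta .
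\]

Hypotheses (H1)--(H5) of \cite{GHL} are recalled in Section~\ref{s:setting}. Under them the one-point motion $(x_n)$ has a unique stationary probability measure $\mu$, whose copy on $\Delta$ we call $\mu_\Delta$. The Lyapunov exponent and the moment Lyapunov function are
\[
\lambda=\int_\T\E\bigl[\ln DT_{\omega_0}(x)\bigr]\dd\mu(x),\qquad
\Lambda(q)=\lim_{n\to\infty}\frac1n\ln\E\bigl[DT^n_\omega(x)^q\bigr].
\]
The limit exists and does not depend on $x$, see Lemma~\ref{lem:moments}.

\begin{theorem}[Topological random dynamics]\label{thm:1}
Assume \textup{(H1), (H2), (H4)} and \textup{(H5)}.
\begin{enumerate}
\item If $\lambda<0$, then for every $(x,y)\in\T^2$, almost surely $d(x_n,y_n)\to0$.
\item If $\lambda=0$, then for every $(x,y)\in X$, almost surely
\[
\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}d(x_i,y_i)=0
\quad\text{and}\quad\limsup_{n\to\infty}d(x_n,y_n)>0 .
\]
\item If $\lambda>0$, then for every $(x,y)\in X$, almost surely
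\[
\lim_{n\to\infty}\frac1n\sum_{i=0}^{n-1}d(x_i,y_i)\ \text{ exists and is positive,}
\quad\text{and}\quad\liminf_{n\to\infty}d(x_n,y_n)=0 .
\]
\end{enumerate}
\end{theorem}

A Radon measure on $X$ is a Borel measure that is finite on compact subsets of $X$.

\begin{theorem}[Stationary measures]\label{thm:2}
Under the same hypotheses, the two-point motion has the following properties.
\begin{enumerate}
\item If $\lambda<0$, then $\mu_\Delta$ is its only stationary probability measure.
\item If $\lambda=0$, then again $\mu_\Delta$ is its only stationary probability measure. There is a non-zero stationary Radon measure on $X$. Every such measure $\nu$ is infinite, has full support, and satisfies
\[
0<\liminf_{\varepsilon\to0}\frac{\nu(\T^2\setminus\Delta_\varepsilon)}{-\ln\varepsilon}
\le\limsup_{\varepsilon\to0}\frac{\nu(\T^2\setminus\Delta_\varepsilon)}{-\ln\varepsilon}<\infty .
\]
\item If $\lambda>0$, then besides $\mu_\Delta$, the only stationary probability measure on $\Delta$, there is a stationary probability measure on $X$. Every such measure $\nu$ has full support. If $\Lambda$ has a zero $\gamma\in(-\frac12,0)$, then
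\[
0<\liminf_{\varepsilon\to0}\frac{\nu(\Delta_\varepsilon)}{\varepsilon^{-\gamma}}
\le\limsup_{\varepsilon\to0}\frac{\nu(\Delta_\varepsilon)}{\varepsilon^{-\gamma}}<\infty .
\]
\end{enumerate}
\end{theorem}

These are Theorems~1.1 and~1.2 of \cite{GHL}, except that (H3) is not assumed. The uniqueness in Theorem~\ref{thm:2}(1) necessarily refers to probability measures, see Remark~\ref{rem:neg}. As a by-product, $\nu$ is unique up to a constant factor when $\lambda\ge0$ (Remark~\ref{rem:unique}), which the construction in \cite{GHL} leaves open.

\subsection{Context}
Several of our ingredients are known. The two almost harmonic functions in Proposition~\ref{prop:depth}(a),(b) come from \cite{BS,Bax} and are also used in \cite{GHL}. Minorisation and drift conditions are standard for Markov chains \cite{MT}; for their use on two-point motions see \cite{BCG,Ten}. The idea of stretching a rectangle over the whole torus appears in \cite{GHL}. Our construction of a stationary measure is the classical one for recurrent Feller chains, cf.\ \cite{Fog,Lin}. Synchronisation at negative exponent is known in much greater generality \cite{New}.

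The identity in Lemma~\ref{lem:cross} is a discrete Tanaka formula, integrated against a stationary measure. Similar truncated test functions occur in \cite[Lemma~4.1]{DKNP}, and a discrete Tanaka formula is applied to the gap between two random walkers in \cite{HDCC}. Tails of stationary measures have long been derived from the stationarity equation: by renewal theory in \cite{Gol}, and in the critical case in \cite{BB,GMX}, and by test functions in \cite{DKW}.

Our contribution is the way the identity is used. It yields the recursion \eqref{eq:rec}, which gives the upper and the lower bound, for $\lambda=0$ and for $\lambda>0$, at once. The non-degeneracy that this requires comes from the degree of $T$. As a result we can do without the following parts of \cite{GHL}: the Krein--Rutman theorem and analytic perturbation of eigenfunctions, the variance $\Lambda''(0)$ and its quadratic martingale, the two-sided estimates of escape and occupation times, inducing with randomised stopping, and Ma\~n\'e's hyperbolicity theorem. No result of \cite{GHL} is used. Beyond calculus and measure theory, the proofs of the two theorems rely only on Birkhoff's ergodic theorem and basic martingale theory \cite{Dur}.

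\subsection{Organization of the paper}
Section~\ref{s:setting} lists the hypotheses, draws two consequences from them and outlines the argument. Section~\ref{s:koopman} constructs the test functions. Section~\ref{s:trd} decides whether orbits converge to the diagonal. Section~\ref{s:stat} treats stationary measures and completes the proofs of both theorems.

\section{Setting and strategy of the proof}\label{s:setting}

We write $\Prob_z,\E_z$ for the chain started at $z=(x,y)$, and $P(z,\cdot)$ for its transition kernel. The Koopman operator is $Pf(z)=\E_z[f(Z_1)]$, and a measure $\nu$ is stationary if $\nu P=\nu$. On functions of $x$ alone, $P$ acts as the Koopman operator of the one-point motion. For a finite word $w$ with letters in $[-\vartheta,\vartheta]$, the corresponding composition of maps is $T_w$. Lebesgue measure is denoted by $\Leb$. The positive constants $c,C$ may change from line to line.

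\subsection{Hypotheses}
The assumptions of \cite{GHL} are the following.
\begin{itemize}
\item[(H1)] $T$ is $\mathcal C^2$, has degree two, and $0<a_1<DT<a_2$ for constants $a_1,a_2$.
\item[(H2)] For some $k\ge1$, any point of $\T$ can be sent to any point of $\T$ by a word of length~$k$.
\item[(H3)] Some periodic orbit of $T$ is hyperbolic and attracting.
\item[(H4)] For $x\ne y$, the curve $a\mapsto(T_a(x),T_a(y))$, $|a|\le\vartheta$, meets $\Delta$ transversely, apart from at most one quadratic tangency.
\item[(H5)] For $x\neq y$, the map $(\omega_0,\omega_1)\mapsto Z_2$ has non-zero Jacobian somewhere in $(-\vartheta,\vartheta)^2$.
\end{itemize}
Hypothesis (H3) guarantees that $\Lambda$ has a negative zero when $\lambda>0$. We do not need it, because the power law in Theorem~\ref{thm:2}(3) is conditional on such a zero.

By (H1) we always have $d(Z_n)\le a_2^n\,d(z)$. If $0<d(z)\le a_2^{-n}/2$, the mean value theorem gives $d(Z_n)=DT^n_\omega(\xi)\,d(z)$ for some $\xi$ between $x$ and $y$. Since $\ln DT$ is Lipschitz, for such $z$
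\begin{equation}\label{eq:lin}
\bigl|\ln d(Z_n)-\ln d(z)-\ln DT^n_\omega(x)\bigr|\le C_n\,d(z).
\end{equation}

Away from the diagonal we need two facts.

\begin{lemma}\label{lem:minor}
For every compact $K\subset X$ there are $N\ge1$ and $c>0$ such that $P^N(z,\cdot)\ge c\,\Leb$ on $\T^2$ for all $z\in K$.
\end{lemma}

\begin{proof}
Say that a word $w$ \emph{stretches} an open arc $I$ if $\int_I DT_w>1$. Then $T_w(I)=\T$, and every extension of $w$ also stretches $I$, because $\int_\T DT_a=2$.

Every open arc $I$ is stretched by some word. Indeed, by (H2) and compactness, finitely many open sets $T_{w_1}(I),\dots,T_{w_l}(I)$ cover $\T$. Hence
\[
\sum_{i=1}^l\int_I D(T^n\circ T_{w_i})\ge\int_\T DT^n=2^n ,
\]
and one of the terms exceeds $1$ once $2^n>l$. Given a second open arc $J$, take a word $w$ that stretches $I$ and append a word that stretches an arc in $T_w(J)$. The result stretches both $I$ and $J$. So for all large $n$ the words of length $n$ that stretch both arcs form a non-empty open set, which has positive probability. For each of them $T_w\times T_w$ maps $I\times J$ onto $\T^2$.

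By the area formula, a $\mathcal C^1$ map with Jacobian at most $M$ in absolute value pushes Lebesgue measure on its domain to at least $M^{-1}\Leb$ on its image. Therefore
\begin{equation}\label{eq:rect}
(\Leb|_{I\times J})P^n\ge c_n\,\Leb\quad\text{with $c_n>0$, for all large $n$.}
\end{equation}

Now let $z_0\in K$. By (H5), the map $(z,\omega_0,\omega_1)\mapsto(z,Z_2)$ is a local diffeomorphism at some point with $z=z_0$ and $|\omega_0|,|\omega_1|<\vartheta$. Its image thus contains a set $U\times I\times J$, where $U$ is a neighbourhood of $z_0$ and $I,J$ are open arcs. The area formula gives $P^2(z,\cdot)\ge c\,\Leb|_{I\times J}$ for all $z\in U$. Combine this with \eqref{eq:rect} and cover $K$ by finitely many sets $U$.
\end{proof}

\begin{lemma}\label{lem:jump}
For every compact $K\subset X$ there is $C$ such that $\Prob_z(d(Z_1)<\varepsilon)\le C\sqrt\varepsilon$ for all $z\in K$ and $\varepsilon>0$.
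\end{lemma}

\begin{proof}
By compactness of $K\times[-\vartheta,\vartheta]$, it suffices to bound the measure of the set
\[
S=\{a\in I: d(T_a(x),T_a(y))<\varepsilon\}
\]
for small $\varepsilon$, uniformly in $z\in U$, where $U\times I$ is a small neighbourhood of a given point $(z_0,a_0)$ and $I$ is an interval. If $T_{a_0}\times T_{a_0}$ does not map $z_0$ into $\Delta$, then $S$ is empty. Otherwise let $f_z(a)$ be the signed distance from $T_a(x)$ to $T_a(y)$. By (H4) and continuity, either $|f_z'|\ge c$ throughout $U\times I$, or $|f_z''|\ge c$ throughout $U\times I$. In the first case $\Leb(S)\le2\varepsilon/c$. In the second case $\{|f_z'|\le\sqrt\varepsilon\}$ is an interval of length at most $2\sqrt\varepsilon/c$, and each of the at most two remaining subintervals of $I$ meets $S$ in measure at most $2\sqrt\varepsilon$.
\end{proof}

In particular, an orbit that starts in $X$ almost surely stays in $X$, so from now on $\Delta_r$ stands for $\Delta_r\cap X$. The lemma also shows that
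\begin{equation}\label{eq:locbd}
P(d^{-\kappa})\ \text{ for } 0<\kappa<\tfrac12,\ \text{ and hence } P(-\ln d),\ \text{ are bounded on compact subsets of } X .
\end{equation}

\subsection{Strategy of the proof}
We measure closeness to the diagonal by a function $u$ that differs from $-\ln d$ by a bounded amount. It can be chosen so that $h=u$ (if $\lambda=0$) or $h=e^{-\gamma u}$ (if $\lambda>0$) is almost harmonic. For a stationary measure $\nu$, let $A_j$ be the total drift of $h$ over the region $\{u<j\}$.

By stationarity, $A_j$ equals the total overshoot of the jumps that cross the level $u=j$. So $A_j$ controls the mass of the shell $\{j\le u<j+1\}$. In turn, $A_{j+1}-A_j$ is the drift over this shell, which is small compared with its mass. This gives $A_{j+1}=(1+O(e^{-j}))A_j$. Hence $A_j$ stays away from $0$ and $\infty$, and both growth laws follow.

\section{Koopman operators}\label{s:koopman}

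\subsection{The one-point motion and the moment Lyapunov function}
Apply Lemma~\ref{lem:minor} to $K=\{(x,x+\frac12):x\in\T\}$ and project to the first coordinate. This gives $N$ and the lower bound in
\begin{equation}\label{eq:doeblin}
c\int_\T f\le P^Nf(x)\le C\int_\T f\qquad\text{for all $x\in\T$ and Borel $f\ge0$ on $\T$.}
\end{equation}
The upper bound holds because the noise has a bounded density and $DT>a_1$. By the lower bound, $P^N$ reduces the oscillation of a bounded function on $\T$ by the factor $1-c$ (Doeblin's argument). So there is exactly one stationary probability measure $\mu$ on $\T$, and $P^nf\to\int f\dd\mu$ uniformly and exponentially fast for every bounded Borel $f$.

For $q\in\R$ consider the twisted operator $\cL_qf(x)=\E[DT_{\omega_0}(x)^qf(x_1)]$, and put
\[
M_n(x)=\cL_q^n1(x)=\E\bigl[DT^n_\omega(x)^q\bigr].
\]

\begin{lemma}\label{lem:moments}
For every $q$ the limit $\Lambda(q)$ exists, and there is $C$ with $C^{-1}\le e^{-n\Lambda(q)}M_n(x)\le C$ for all $n$ and $x$. Moreover $\Lambda(1)=\ln2$.
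\end{lemma}

\begin{proof}
Since $a_1^N\le DT^N_\omega\le a_2^N$, the bounds \eqref{eq:doeblin} also hold for $\cL_q^N$, with other constants. Applying them to $f=M_{n-N}$ gives $\sup M_n\le C\inf M_n$ for $n\ge N$, and then for all $n$ after enlarging $C$. As $M_{n+l}=\cL_q^nM_l$, the sequence $\sup M_n$ is submultiplicative and $\inf M_n$ is supermultiplicative. By Fekete's lemma they have a common growth rate $\Lambda(q)$, and $\inf M_n\le e^{n\Lambda(q)}\le\sup M_n$. This proves the bounds. For $q=1$ we have $\int_\T M_n=2^n$.
\end{proof}

\begin{lemma}\label{lem:correctors}
Let $\ell(x)=\E[\ln DT_{\omega_0}(x)]$.
\begin{enumerate}
\item[(a)] There is a bounded Borel function $\psi\ge0$ on $\T$ with $P\psi-\psi=\ell-\lambda$.
\item[(b)] If $\Lambda(q)=0$, there is a bounded Borel function $\phi\ge1$ on $\T$ with $\cL_q\phi=\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Add a constant to the uniformly convergent series $\sum_{n\ge0}(\lambda-P^n\ell)$.

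(b) By Lemma~\ref{lem:moments}, $C^{-1}\le M_n\le C$. Put $\phi_0=\liminf_n M_n$. Fatou's lemma gives $\cL_q\phi_0\le\phi_0$. So $\cL_q^n\phi_0$ decreases to a fixed point of $\cL_q$, and $\cL_q^n\phi_0\ge C^{-1}M_n\ge C^{-2}$. Multiply the limit by $C^2$.
\end{proof}

\subsection{The two-point motion}
A \emph{depth function} is a function on $X$ of the form
\[
u(x,y)=-\ln d(x,y)+\psi(x),\qquad\psi\ge0\text{ bounded and Borel.}
\]
It is positive and satisfies $e^{-u}\le d\le Ce^{-u}$. In particular the sets $\{u<t\}$ are relatively compact in $X$.

\begin{proposition}\label{prop:depth}\leavevmode
\begin{enumerate}
\item[(a)] There is a depth function $u$ with $|P^mu-u+m\lambda|\le C_m\,d$ on $X$ for every $m\ge1$.
\item[(b)] If $0<\kappa<\frac12$ and $\Lambda(-\kappa)=0$, there is a depth function $u$ such that $h=e^{\kappa u}$ satisfies $|P^mh-h|\le C_m\,d^{1-\kappa}$ on $X$ for every $m\ge1$.
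\item[(c)] For every $R>0$ there are $m\ge1$ and $0<r\le a_2^{-m}/2$ with $P^md\ge R\,d$ on $\Delta_r$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a) take $\psi$ from Lemma~\ref{lem:correctors}(a). Near the diagonal, \eqref{eq:lin} gives
\[
Pu-u=-\ell+P\psi-\psi+O(d)=-\lambda+O(d).
\]
For (b) take $\psi=\kappa^{-1}\ln\phi$, with $\phi$ from Lemma~\ref{lem:correctors}(b) for $q=-\kappa$. Then $h=d^{-\kappa}\phi(x)$, and near the diagonal \eqref{eq:lin} gives
\[
Ph=(1+O(d))\,d^{-\kappa}\,\cL_{-\kappa}\phi(x)=h+O(d^{1-\kappa}).
\]
By \eqref{eq:locbd} both estimates extend to all of $X$. This is the case $m=1$. The general case follows by telescoping, since $P^i(d^s)\le a_2^{is}d^s$ for $s>0$.

For (c), use $\Lambda(1)=\ln 2$ and Lemma~\ref{lem:moments} to choose $m$ with $\E[DT^m_\omega(x)]\ge2R$ for all $x$. By \eqref{eq:lin}, $d(Z_m)\ge\frac12DT^m_\omega(x)\,d(z)$ on $\Delta_r$ if $r$ is small.
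\end{proof}

\section{Topological random dynamics}\label{s:trd}

In this section $u$ is the depth function of Proposition~\ref{prop:depth}(a). We begin with an alternative that holds for every value of $\lambda$.

\begin{lemma}\label{lem:alt}
Let $z\in X$ and let $B\subset X$ be a Borel set with $\Leb(B)>0$. Almost surely, $d(Z_n)\to0$ or $Z_n\in B$ for infinitely many $n$.
\end{lemma}

\begin{proof}
Let $K\subset X$ be compact, and let $E_l$ be the event that $Z_i\in B$ for some $i\ge l$. If $n\ge l$ and $Z_n\in K$, then $\Prob_z(E_l\mid Z_0,\dots,Z_n)\ge c\,\Leb(B)$ by Lemma~\ref{lem:minor}. By L\'evy's zero--one law these conditional probabilities converge to the indicator of $E_l$. So almost every orbit that visits $K$ infinitely often lies in all the events $E_l$. If $d(Z_n)\not\to0$, the orbit visits one of the compact sets $\{d\ge1/i\}$, $i\in\N$, infinitely often.
\end{proof}

\subsection{Zero and positive Lyapunov exponent}

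\begin{proposition}\label{prop:rec}
Let $\lambda\ge0$, $z\in X$, and let $B\subset X$ be a Borel set with $\Leb(B)>0$. Almost surely $Z_n\in B$ for infinitely many $n$. In particular, almost surely $\liminf_n d(Z_n)=0$ and $\limsup_n d(Z_n)=\frac12$.
\end{proposition}

\begin{proof}
Take $m$ and $r$ from Proposition~\ref{prop:depth}(c) with $R=2$, and $C_m$ from part (a). The positive function $v=u+C_m(1-d)$ satisfies
\[
P^mv\le u+C_md+C_m(1-2d)=v\qquad\text{on }\Delta_r .
\]
So $v(Z_{mn})$, stopped when $Z_{mn}$ first lies outside $\Delta_r$, is a positive supermartingale, and almost surely has a finite limit. But $v\to\infty$ at the diagonal. Hence, from any point of $X$, the probability of staying in $\Delta_r$ forever with $d(Z_n)\to0$ is zero. An orbit with $d(Z_n)\to0$ behaves in this way from some time on, so $\Prob_z(d(Z_n)\to0)=0$ by the Markov property. Now apply Lemma~\ref{lem:alt}.
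\end{proof}

\subsection{Negative Lyapunov exponent}

\begin{proposition}\label{prop:sync}
If $\lambda<0$, then $d(Z_n)\to0$ almost surely, for every $z\in\T^2$.
\end{proposition}

\begin{proof}
We may assume $z\in X$. Choose $r\le 1/(2a_2)$ so small that $Pu-u\ge|\lambda|/2$ on $\Delta_r$. On $\Delta_r$ the increment $u(Z_1)-u(z)$ is uniformly bounded. So for some small $s>0$,
\[
\E_z\bigl[e^{-s(u(Z_1)-u(z))}\bigr]\le1-s|\lambda|/2+Cs^2\le1\qquad\text{for all }z\in\Delta_r .
\]
Thus $e^{-su(Z_n)}$, stopped on leaving $\Delta_r$, is a positive supermartingale. By the maximal inequality, the probability of ever leaving $\Delta_r$ is at most $C(d(z)/r)^s$. This is at most $\frac12$ on $\Delta_{r'}$ for some $r'\in(0,r)$.

By the strong Markov property, the probability of travelling $n$ times from $\Delta_{r'}$ to $X\setminus\Delta_r$ is at most $2^{-n}$. So almost no orbit visits both sets infinitely often. Lemma~\ref{lem:alt}, applied to each of the two sets, gives $d(Z_n)\to0$.
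\end{proof}

\section{Stationary measures for the two-point motion}\label{s:stat}

\subsection{Existence and support}

\begin{proposition}\label{prop:exist}
Every non-zero stationary Radon measure on $X$ dominates a positive multiple of $\Leb$, and so has full support. If $\lambda\ge0$, such a measure exists.
\end{proposition}

\begin{proof}
Given such a measure $\nu$, choose a compact $K\subset X$ with $\nu(K)>0$. Lemma~\ref{lem:minor} gives $\nu=\nu P^N\ge c\,\nu(K)\Leb$.

Now let $\lambda\ge0$. Fix $z\in X$, and put $K_0=\{d\ge\frac14\}$ and $G_n=\sum_{i<n}P^i(z,\cdot)$. By Proposition~\ref{prop:rec}, $G_n(K_0)\to\infty$. For compact $K\subset X$, Lemma~\ref{lem:minor} gives
\[
c\,\Leb(K_0)\,G_n(K)\le (G_nP^N)(K_0)\le G_n(K_0)+N .
\]
So the measures $G_n/G_n(K_0)$ are bounded on each compact set. A subsequence converges vaguely to a Radon measure $\nu$ on $X$, and $\nu(K_0)\ge1$.

Let $f$ be continuous with compact support in $X$. Then so is $Pf$, because $d(Z_1)\le a_2d(z)$. Since $|\int(Pf-f)\dd G_n|\le2\sup|f|$, in the limit $\int Pf\dd\nu=\int f\dd\nu$. Thus $\nu$ is stationary.
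\end{proof}

\subsection{Level crossings}
The next identity equates the drift below a level with the overshoot of the jumps across it, in either direction. We write $t_+=\max(t,0)$.

\begin{lemma}\label{lem:cross}
Let $\nu$ be a stationary Radon measure on $X$ and let $Q=P^m$. Let $h\ge0$ be a Borel function and $L>0$. Suppose that $\nu(h<L)<\infty$ and that $Qh$ is bounded on $\{h<L\}$. Then
\begin{equation}\label{eq:cross}
\int_{h<L}(Qh-h)\dd\nu=\int_{h<L}Q\bigl[(h-L)_+\bigr]\dd\nu+\int_{h\ge L}Q\bigl[(L-h)_+\bigr]\dd\nu .
\end{equation}
\end{lemma}

\begin{proof}
The function $f=(L-h)_+$ is $\nu$-integrable, so $\int(Qf-f)\dd\nu=0$. On $\{h\ge L\}$ we have $Qf-f=Q[(L-h)_+]$. On $\{h<L\}$, the identity $f=(h-L)_++L-h$ gives $Qf-f=Q[(h-L)_+]-(Qh-h)$. Integrate.
\end{proof}

\begin{proposition}\label{prop:finite}
If $\lambda>0$, every stationary Radon measure $\nu$ on $X$ is finite.
\end{proposition}

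\begin{proof}
Take $u$ from Proposition~\ref{prop:depth}(a). Then $Pu-u$ is bounded on $X$, and is at most $-\lambda/2$ on some $\Delta_r$. The right-hand side of \eqref{eq:cross} is non-negative, so
\[
0\le\int_{u<L}(Pu-u)\dd\nu\le C\,\nu(X\setminus\Delta_r)-\frac\lambda2\,\nu(\Delta_r\cap\{u<L\}).
\]
Let $L\to\infty$.
\end{proof}

\subsection{The growth rate at the diagonal}
The notation $f\asymp g$ means that $f/g$ is bounded away from $0$ and $\infty$.

\begin{proposition}\label{prop:growth}
Let $\nu$ be a non-zero stationary Radon measure on $X$. The following hold as $\varepsilon\to0$.
\begin{enumerate}
\item[(a)] If $\lambda=0$, then $\nu(X\setminus\Delta_\varepsilon)\asymp-\ln\varepsilon$.
\item[(b)] If $0<\kappa<\frac12$ and $\Lambda(-\kappa)=0$, then $\nu(\Delta_\varepsilon)\asymp\varepsilon^\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (a) put $\kappa=0$ and $F(t)=t$. In case (b) put $F(t)=e^{\kappa t}$. In both cases $F'(t)$ is a positive multiple of $e^{\kappa t}$. Let $u=-\ln d+\psi$ be the depth function from the corresponding part of Proposition~\ref{prop:depth}, and let $h=F(u)$. Take $m$ and $r$ from Proposition~\ref{prop:depth}(c) with $R=1+e^{2+\sup\psi}$, and put $Q=P^m$. Then
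\begin{equation}\label{eq:err}
|Qh-h|\le Ce^{(\kappa-1)u}\qquad\text{on }X .
\end{equation}
For $z\in\Delta_r$ the ratio $d(Z_m)/d(z)$ lies in $[a_1^m,a_2^m]$ and has mean at least $R$. It is therefore at least $R-1$ with probability at least $a_2^{-m}$. Hence there is $b>0$ such that, for all $z\in\Delta_r$,
\begin{equation}\label{eq:steps}
|u(Z_m)-u(z)|\le b\qquad\text{and}\qquad\Prob_z\bigl(u(Z_m)\le u(z)-2\bigr)\ge a_2^{-m}.
\end{equation}
For integers $j$ so large that $\{u\ge j\}\subset\Delta_r$, define
\[
A_j=\int_{u<j}(Qh-h)\dd\nu,\qquad s_j=e^{\kappa j}\,\nu(j\le u<j+1).
\]
By \eqref{eq:err}, Lemma~\ref{lem:cross} applies with $L=F(j)$, and $A_j$ is the left-hand side of \eqref{eq:cross}.

\smallskip
\emph{Step 1: $A_j\asymp1$.} If $j\le u(z)<j+1$, then $u(Z_m)<j-1$ with probability at least $a_2^{-m}$, by \eqref{eq:steps}. At such $z$ the last integrand in \eqref{eq:cross} is at least $a_2^{-m}(F(j)-F(j-1))\ge ce^{\kappa j}$. Hence
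\begin{equation}\label{eq:low}
A_j\ge c\,s_j .
\end{equation}
By \eqref{eq:err}, $|A_{j+1}-A_j|\le Ce^{-j}s_j$. Together these give, with a constant $C_0$ independent of $j$,
\begin{equation}\label{eq:rec}
|A_{j+1}-A_j|\le C_0\,e^{-j}A_j .
\end{equation}
Since $\nu$ has full support, there are arbitrarily large $j$ with $s_j>0$, and so with $A_j>0$. Choose one, $j_0$, with $C_0e^{-j_0}<1$. For all $j\ge j_0$,
\[
0<A_{j_0}\prod_{i\ge j_0}(1-C_0e^{-i})\le A_j\le A_{j_0}\prod_{i\ge j_0}(1+C_0e^{-i})<\infty .
\]

\smallskip
\emph{Step 2: the mass of shells.} We bound the right-hand side of \eqref{eq:cross} from above. At $z\in\Delta_r$ the integrand vanishes unless $|u(z)-j|\le b$, by \eqref{eq:steps}, and it is at most $F(j+b)-F(j-b)\le Ce^{\kappa j}$. The points outside $\Delta_r$ contribute $\int_{X\setminus\Delta_r}Q[(h-F(j))_+]\dd\nu$. This tends to $0$ as $j\to\infty$ by dominated convergence, because $Qh$ is bounded on the compact set $X\setminus\Delta_r$. Thus
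\[
A_j\le Ce^{\kappa j}\,\nu(|u-j|\le b)+o(1).
\]
With Step~1 and \eqref{eq:low} we obtain, for all large $j$,
\begin{equation}\label{eq:shell}
\nu(j\le u<j+1)\le Ce^{-\kappa j}\qquad\text{and}\qquad\nu(|u-j|\le b)\ge ce^{-\kappa j}.
\end{equation}

\smallskip
\emph{Step 3: summation.} In case (a), \eqref{eq:shell} gives $\nu(u\le t)\asymp t$ as $t\to\infty$: sum the first bound over $j\le t$, and the second over $j\le t-b$ with consecutive values of $j$ a fixed distance more than $2b$ apart. In case (b) it gives $\nu(u>t)\asymp e^{-\kappa t}$: sum the first bound over $j\ge\lfloor t\rfloor$, and use the second with $j=\lfloor t+b\rfloor+1$. Since $u+\ln d$ is bounded, the proposition follows.
\end{proof}

\subsection{Time averages and conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
On $\Delta$ the chain is the one-point motion, so $\mu_\Delta$ is the only stationary probability measure there. Both $\Delta$ and $X$ are almost surely invariant. Hence the restrictions of a stationary measure to these two sets are stationary.

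(1) If $\nu$ is a stationary probability measure, then $\int d(z)\dd\nu(z)=\int\E_z[d(Z_n)]\dd\nu(z)$ for all $n$. This tends to $0$ by Proposition~\ref{prop:sync}, so $\nu$ lives on $\Delta$.

(2) Proposition~\ref{prop:exist} gives existence and full support, and Proposition~\ref{prop:growth}(a) gives the growth rate. In particular every non-zero stationary Radon measure on $X$ is infinite. So a stationary probability measure on $\T^2$ gives no mass to $X$.

(3) The measure from Proposition~\ref{prop:exist} can be normalised, by Proposition~\ref{prop:finite}. Full support comes from Proposition~\ref{prop:exist}, and the power law is Proposition~\ref{prop:growth}(b) with $\kappa=-\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
After Propositions~\ref{prop:rec} and~\ref{prop:sync}, only the time averages remain.

For $\lambda=0$ we use Breiman's argument \cite{Bre}. If $f$ is continuous on $\T^2$, then so is $Pf$. The variables $f(Z_{i+1})-Pf(Z_i)$ are bounded martingale differences, so their averages tend to $0$ almost surely. Let $f$ run through a countable dense set. Then, almost surely, every weak limit point of $\frac1n\sum_{i<n}\delta_{Z_i}$ is stationary, and equals $\mu_\Delta$ by Theorem~\ref{thm:2}(2). So the averages of $d(Z_i)$ tend to $0$.

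For $\lambda>0$ let $\nu$ be a stationary probability measure on $X$. If $Z_0$ has law $\nu$, then $d(Z_i)$ is a stationary sequence of bounded positive random variables. By Birkhoff's theorem its averages converge almost surely to a conditional expectation of $d(Z_0)$, which is positive. Let $B$ be the set of $z\in X$ for which the averages have a positive limit $\Prob_z$-almost surely. Then $\nu(X\setminus B)=0$, so $\Leb(X\setminus B)=0$ by Proposition~\ref{prop:exist}. By Proposition~\ref{prop:rec}, the orbit of any point of $X$ almost surely enters $B$. Finitely many terms do not affect the limit, so the strong Markov property gives $B=X$.
\end{proof}

We close with two remarks that are not needed for the theorems.

\begin{remark}\label{rem:unique}
Harris's theorem \cite{Har}, \cite[Theorem~10.0.1]{MT} states the following. Suppose that a Markov chain on a countably generated space, from every starting point, almost surely visits infinitely often each set charged by a given non-zero $\sigma$-finite measure. Then it has exactly one non-zero $\sigma$-finite stationary measure, up to a constant factor. For $\lambda\ge0$, Proposition~\ref{prop:rec} is this hypothesis. So the measure $\nu$ in Theorem~\ref{thm:2}(2),(3) is unique up to normalisation.
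\end{remark}

\begin{remark}\label{rem:neg}
An infinite stationary Radon measure on $X$ also exists when $\lambda<0$. Indeed, put $G_z=\sum_{n\ge0}P^n(z,\cdot)$ and $K_0=\{d\ge\frac14\}$. Lemma~\ref{lem:minor} and the proof of Proposition~\ref{prop:sync} show that $0<G_z(K_0)<\infty$. Also $G_zP=G_z-\delta_z$. The compactness argument of Proposition~\ref{prop:exist}, applied to $G_z/G_z(K_0)$ as $d(z)\to0$, yields a non-zero stationary Radon measure on $X$. It is infinite by Theorem~\ref{thm:2}(1).
\end{remark}

\end{document}
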